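\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\title{Generating mapping class groups with two elements of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that once $g$ exceeds an absolute constant, the mapping class group of a closed surface of genus $g$ is generated by two elements of order $k$ for every $k\geq 3$ that occurs as the order of an element. For $k\geq 6$ we give explicit generators whenever $g\geq (k-1)(k-2)$. We also prove that every periodic mapping class of sufficiently large order generates the group together with one of its conjugates.
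\end{abstract}

\maketitle

\section{Introduction}

Let $\Mod(S_g)$ be the mapping class group of the closed orientable surface of genus $g$. Our main result says that in large genus, the only obstruction to generating this group by two elements of order $k\geq 3$ is the absence of such elements.

\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ with the following property. If $g\geq g_0$, $k\geq 3$, and $\Mod(S_g)$ contains an element of order $k$, then $\Mod(S_g)$ is generated by two conjugate elements of order $k$.
\end{theorem}

Lanier \cite{Lanier} proved that three elements of order $k$ suffice when $k\geq 6$ and $g\geq (k-1)^2+1$, and that four elements of order $5$ suffice when $g\geq 8$. He asked whether two suffice for each fixed $k\geq 3$ and large $g$ \cite[Question~3]{Lanier}, and he posed the problem of treating every pair $(g,k)$ for which an element of order $k$ exists \cite[Problem~2]{Lanier}. Theorem~\ref{thm:main} answers the question, and it solves the problem for all but finitely many pairs. The number two and the condition $k\geq 3$ are optimal, since $\Mod(S_g)$ is neither cyclic nor dihedral.

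We prove three more specific theorems. The first has an explicit range, which contains the range $k\geq 6$, $g\geq (k-1)^2+1$.

\begin{theorem}\label{thm:explicit}
Let $k\geq 6$ and $g=hk+m(k-1)$, where $h,m\geq 0$ are integers with $h+m\geq 2$. Then $\Mod(S_g)$ is generated by two conjugate elements of order $k$. In particular, this holds for all $g\geq (k-1)(k-2)$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For each $k\geq 3$ there is a number $g(k)$ such that $\Mod(S_g)$ is generated by two conjugate elements of order $k$ whenever $g\geq g(k)$.
\end{theorem}

\begin{theorem}\label{thm:large}
There is an absolute constant $k_0$ such that for every $g$ and every $f\in\Mod(S_g)$ of finite order at least $k_0$, the group $\Mod(S_g)$ is generated by $f$ and one conjugate of $f$.
\end{theorem}

Theorem~\ref{thm:main} follows from the last two theorems, with $g_0$ the largest $g(k)$ for $3\leq k\leq k_0$. We do not compute $k_0$, $g(3)$, $g(4)$ or $g(5)$, and the value of $g_0$ given by our proofs is very large. Since $\Mod(S_g)$ surjects onto $\Sp(2g,\Z)$ with torsion-free kernel \cite[Chapter~6]{Primer}, each of our generating pairs also gives two elements of the same order that generate $\Sp(2g,\Z)$.

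\subsection*{Outline of the paper}
Our generators always have the form $f$ and $\phi f\phi^{-1}$. We build $\phi$ so that a suitable word in the two generators is trivial on most of the surface but nontrivial on a small subsurface. This produces a first supply of Dehn twists, from which we recover the factors of $\phi$ one at a time. Section~2 collects the tools for this, and Section~3 constructs curves adapted to $f$. Theorems~\ref{thm:explicit}, \ref{thm:fixed} and \ref{thm:large} are proved in Sections~4, 5 and 6, which are independent of one another. Section~7 lists what remains open.

\subsection*{Background and prior results}
Wajnryb \cite{Wajnryb} showed that $\Mod(S_g)$ has two generators. Pairs of generators of equal finite order have been found for several orders tied to the genus. Korkmaz \cite{Korkmaz} obtained order $4g+2$, and Y{\i}ld{\i}z \cite{Yildiz} obtained order $g$ for $g\geq 6$. Altun\"oz, Pamuk and Y{\i}ld{\i}z \cite{APY} obtained order $g+1$ for even $g\geq 14$, and for $g\geq 16$ when $3\nmid g+1$.

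For orders independent of the genus, the best results we know of use at least three generators. Besides Lanier's theorem, there is Monden's theorem \cite{Monden} that three elements of order $3$, or four of order $4$, suffice for $g\geq 3$. Monden also asked for the minimal numbers in these two cases. Three involutions suffice for $g\geq 6$ \cite{KorkmazInv,YildizInv}, while four are needed in genus $3$ \cite{GuoSun}.

Concerning arbitrary periodic elements, Lanier and Margalit \cite{LM} proved that for $g\geq 3$ every nontrivial one, other than a hyperelliptic involution, normally generates $\Mod(S_g)$. Lanier later showed that $60$ conjugates suffice when the order is at least $3$; see the account in \cite{FV}. Theorem~\ref{thm:large} lowers this number to two for large orders.

Several ideas below are borrowed. Taking the second generator to be a conjugate of the first, and then working with differences of Dehn twists, is the method of \cite{Korkmaz,KorkmazInv,Yildiz}. The periodic elements in Sections~4 and 5 are the rotations used in \cite{Lanier}. Lemma~\ref{lem:normal} is a case of the well-suited curve criterion of \cite{LM}. Storing several elements in one, at positions spaced by powers of two, is a version of a wreath product trick of Neumann and Neumann \cite{NN}.

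\section{Building Dehn twists}

Curves are simple and closed, and their intersections are counted up to isotopy. A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. We write $T_c$ for the Dehn twist about $c$, and $[x,y]=xyx^{-1}y^{-1}$. For a connected subsurface $\Sigma\subset S_g$, let $\T(\Sigma)$ be the image of $\Mod(\Sigma)$ in $\Mod(S_g)$. It does not change when we add to $\Sigma$ complementary components that are disks.

We use the change of coordinates principle and the following facts from \cite{Primer}. The group $\Mod(\Sigma)$ is generated by twists about nonseparating curves in genus at least $2$, and it is perfect in genus at least $3$. If $a$ and $d$ meet once, then $T_aT_d(a)=d$ and the two twists satisfy the braid relation.

Given a subgroup $G\leq\Mod(S_g)$, call a curve $c$ \emph{available} if $T_c\in G$. The set of available curves is $G$-invariant, and
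\begin{equation}\label{eq:peel}
\text{if $a$ meets $d$ once, and $a$ and $T_d(a)$ are available, then $d$ is available.}
\end{equation}

\begin{lemma}\label{lem:attach}
Let $\Sigma$ be a connected subsurface of genus at least $2$. Let $c$ be a curve that meets $\Sigma$ in a single arc and has odd intersection with some curve in $\Sigma$. If $\Sigma'$ is the union of $\Sigma$ and a neighborhood of $c$, then $\T(\Sigma')=\langle \T(\Sigma),T_c\rangle$.
\end{lemma}

We say that $\Sigma'$ is obtained by \emph{attaching} $c$.

\begin{proof}
The arc is nonseparating in $\Sigma$. So the triple $(\Sigma',\Sigma,c)$ is determined up to homeomorphism by the types of $\Sigma$ and $\Sigma'$, and it is enough to check one example of each kind.

Let $\Sigma'$ have genus $\gamma$ and $r+1$ boundary components. By \cite[Proposition~2.10]{LP}, which extends Humphries' theorem \cite{Humphries}, $\Mod(\Sigma')$ is generated by boundary twists and the twists about the following curves: a chain $a_0,b_1,\dots,b_{2\gamma-1}$; a curve bounding a pair of pants with $a_0$ and $b_2$; and curves $a_1,\dots,a_r$ meeting only $b_1$, where $a_{i-1}$ and $a_i$ bound a pair of pants with a boundary component. The boundary twists can be omitted. Indeed they are central, so the other twists generate a normal subgroup, and this subgroup contains a nonseparating twist.

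If $\Sigma$ has genus $\gamma$, then $r\geq 1$, and some arc joining two boundary components crosses one $a_i$ once and misses the other listed curves. If $\Sigma$ has genus $\gamma-1$, then $\gamma\geq 3$, and some arc with both ends on one boundary component crosses $b_{2\gamma-1}$ once and misses the others. Cutting along the arc gives the required example.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $P$ have genus at least $3$ and at most one boundary component. Suppose that the curves $a,a'\subset P$ meet once, or are disjoint with connected complement. Then $T_aT_{a'}^{-1}$ normally generates $\Mod(P)$.
\end{lemma}

\begin{proof}
Pass to the quotient by the normal closure. In the second case, choose $b$ meeting $a$ once and missing $a'$. The images of $T_a$ and $T_b$ commute and satisfy the braid relation, so they are equal. Thus in both cases twists about any two curves that meet once have the same image. All Humphries generators are then identified, so the quotient is cyclic. It is also perfect.
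\end{proof}

Note that a normal subgroup containing an element $x$ with $x(a)=a'$ contains $[T_a,x]=T_aT_{a'}^{-1}$.

\subsection*{Alternating words}
From now on $f$ is periodic and $G=\langle f,\phi f\phi^{-1}\rangle$. A \emph{translate} is an image under a power of $f$. We write $\phi_t=f^t\phi f^{-t}$, and we use subscripts in the same way on the letters $\psi,\tau,\xi,\alpha$.

Let $A_n$ be the subgroup of the free group on $X_0,\dots,X_{n-1}$ generated by all $X_iX_j^{-1}$. We call its elements \emph{alternating words}. Setting $X_{n-1}=1$ maps $A_n$ isomorphically onto the free group on the other letters. Since $\phi_0\phi_t^{-1}=(\phi f\phi^{-1})^tf^{-t}$, the group $G$ contains every alternating word in the $\phi_t$. For the same reason,
\begin{equation}\label{eq:cancel}
\text{if $\phi=\kappa\xi$ with $\kappa\in G$, then $G$ contains every alternating word in the $\xi_t$.}
\end{equation}
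Finally, recall that finitely many nontrivial normal subgroups of a free group always have nontrivial intersection.

\section{Constructing curves adapted to a periodic element}

Realize $f$ by a homeomorphism of order $k$, and identify $\langle f\rangle$ with $\Z/k$ so that $f$ corresponds to $1$. Let $O$ be the quotient orbifold. Every loop in $O$ that avoids the cone points has a \emph{monodromy} in $\Z/k$. The monodromy $e_i$ of a small loop about a cone point $x_i$ is nonzero, and $\sum e_i=0$. By a theorem of Nielsen \cite{Nielsen}, the action is determined up to conjugacy by the genus of $O$ and the list of the $e_i$. So we may prescribe freely the monodromies of curves that form a basis for the homology of the underlying surface of $O$, as long as they and the $e_i$ generate $\Z/k$.

A \emph{hub} $Z_0\subset O$ is either a disk about a cone point $x_0$ of monodromy $1$, or an annulus without cone points whose core has monodromy $1$. Its preimage is a disk or annulus that $f$ rotates by $1/k$ of a turn. Fix a boundary circle $\partial$ of the hub.

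A \emph{string} consists of arcs $\delta_1,\dots,\delta_r$ followed by closed curves $\delta_{r+1},\dots,\delta_N$ in $O$, as follows.
\begin{itemize}
\item If $r\geq 1$, then $\delta_1$ joins $\partial$ to a cone point $x_1$. If $r=0$, then $\delta_1$ meets the hub in one arc, parallel to $\partial$.
\item For $2\leq i\leq r$, the arc $\delta_i$ joins $x_{i-1}$ to a new cone point $x_i$, and $e_i\in\langle e_{i-1}\rangle$.
\item Each closed $\delta_i$ with $i\geq 2$ has trivial monodromy and crosses $\delta_{i-1}$ once.
\end{itemize}
There are no other intersections among the $\delta_i$ and the hub. Let $\Sigma_i\subset S_g$ be the preimage of a regular neighborhood of $Z_0\cup\delta_1\cup\dots\cup\delta_i$.

A string determines curves $d_1,\dots,d_N$ in $S_g$. For $1\leq i\leq r$, let $Z_i$ be a small disk about $x_i$. Consider the arc that leaves $Z_{i-1}$ alongside $\delta_i$, circles $Z_i$, and returns on the other side of $\delta_i$. Let $\beta_i$ be a lift of it. If $r=0$, let $\beta_1$ be a lift of the part of $\delta_1$ outside the hub. Both ends of $\beta_i$ lie on the same component of the preimage of $Z_{i-1}$. Joining them by a chord of that component gives $d_i$. In an annulus, a chord means an arc parallel to one of the two boundary intervals between the endpoints. For the remaining $i$, let $d_i$ be a lift of $\delta_i$.

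\begin{lemma}\label{lem:string}
The curves $d_i$ have the following properties.
\begin{enumerate}
\item Translates of $d_i$ and $d_j$ are disjoint if $|i-j|\geq 2$.
\item For $i\geq 2$, there are one or two values of $t\in\Z/k$ for which $f^t(d_i)$ meets $d_{i-1}$, and for these it meets $d_{i-1}$ once. If there are two values, they differ by the monodromy of a cone point.
\item If $\Sigma_j$ has genus at least $2$, then $\T(\Sigma_N)$ is generated by $\T(\Sigma_j)$ and the twists about the translates of $d_{j+1},\dots,d_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the images in $O$ are disjoint. In (2) the images cross once if $\delta_{i-1}$ is closed. Otherwise they cross twice, and the two crossings are the corners of a bigon containing exactly one cone point.

For (3), each translate of $d_i$ meets $\Sigma_{i-1}$ in a single arc and meets some translate of $d_{i-1}$ once. These translates are disjoint outside $\Sigma_{i-1}$. Attaching all of them gives $\Sigma_i$ up to disks, so Lemma~\ref{lem:attach} applies.
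\end{proof}

\section{Generating $\Mod(S_g)$ with two elements of order $k\geq 6$}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The last sentence of the theorem follows from the rest, since every integer $g\geq (k-1)(k-2)$ is a sum of copies of $k$ and $k-1$.

Let $O$ have genus $h$ and cone points $x_0,\dots,x_{2m+1}$ with $e_i=(-1)^i$. By the Riemann--Hurwitz formula the cover has genus $hk+m(k-1)$. Take a string with $2m+1$ arcs and $2h$ closed curves. Then $N=2m+2h+1\geq 5$, and the complement of $\Sigma_N$ is a union of disks. Each $d_i$ is isotopic to a lift of a simple curve with trivial monodromy, so its translates are pairwise disjoint.

Put $a_t=f^t(d_1)$ and $b_t=f^t(d_2)$. By Lemma~\ref{lem:string} we can choose the lifts so that $a_t$ meets $b_t$ and $b_{t+1}$, and so that $d_2,\dots,d_N$ is a chain. The chains
\[
C_t=\bigl(a_{t-1},\,b_t,\,f^t(d_3),\dots,f^t(d_N)\bigr)
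\]
and $C_s$ are then disjoint unless $s-t\in\{0,\pm1\}$.

The surface $\Sigma_1$ is a sphere with $k$ holes, whose boundary curves are isotopic to the $a_t$. The curve $b_t$ crosses it in an arc from hole $t-1$ to hole $t$. Let $e\subset\Sigma_1$ be the curve that surrounds holes $-1$ and $0$ together with the arc of $b_0$. It meets $b_{-1}$ and $b_1$ once each and misses all other translates of the $d_i$. Define
\[
\phi=T_{a_1}\,T_{d_2}T_{d_3}\cdots T_{d_N}\,T_e .
\]

\emph{Step 1: the group $G$ contains $T_xT_y^{-1}$ and $T_x^{-1}T_y$ for all $x,y\in C_t$.}
Each $C_t$ defines a homomorphism from the braid group $B=B_{N+1}$ to $\Mod(S_g)$, sending $\sigma_i$ to the twist about the $i$th curve. The elements $\sigma=\sigma_1$ and $W=\sigma_2\cdots\sigma_N$ generate $B$. Define surjections $\theta_0,\theta_1,\theta_2\colon A_3\to B$ by sending $(X_0,X_1,X_2)$ to
\[
(\sigma,W,1),\qquad (1,\sigma,W),\qquad (W,1,\sigma),
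\]
respectively. Let $K_i=\ker\theta_i$.

The triple $(\phi_0,\phi_2,\phi_4)$ acts along the disjoint chains $C_2$, $C_4$, $C_0$ by these three triples, except that for $k\geq 7$ the last is $(W,1,1)$. The remaining factors are the twists about $e$, $f^2(e)$, $f^4(e)$ and, for $k\geq 7$, about $a_5$. These curves are disjoint from each other and from the three chains. Hence for $v\in[K_1,K_2]$, the element $v(\phi_0,\phi_2,\phi_4)\in G$ is the braid $\theta_0(v)$ along $C_2$. The group $[B,B]$ is perfect, as there are at least five strands. So it suffices to show that $\theta_0(K_1)$ and $\theta_0(K_2)$ contain $[B,B]$.

Let $p=X_1X_0^{-1}$ and $p'=(X_2X_0^{-1})p(X_2X_0^{-1})^{-1}$. Their images under $\theta_1$ are $\sigma_1$ and $\sigma_2\sigma_1\sigma_2^{-1}$, which satisfy the braid relation. Their images under $\theta_0$ are $W\sigma^{-1}$ and $\sigma^{-1}W$. So in $B/\theta_0(K_1)$ we have
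\[
W\sigma^{-2}W^2\sigma^{-1}=\sigma^{-1}W^2\sigma^{-2}W .
\]
With $z_j=W^j\sigma^{-1}W^{-j}$, this reads $z_1^2z_3=z_0z_2^2$. Now $z_0,z_1,z_2\in\langle\sigma_1,\sigma_2,\sigma_3\rangle$, while
\[
z_3=(\sigma_3\sigma_2\sigma_1)^{-1}\sigma_4^{-1}(\sigma_3\sigma_2\sigma_1).
\]
Therefore $\sigma_4$ commutes with $\sigma_5$ in the quotient, and the braid relations force all the $\sigma_i$ to be equal there. Thus $A_3/K_0K_1$ is abelian. Permuting the letters cyclically shows that $A_3/K_2K_0$ is abelian too. This completes Step 1.

\emph{Step 2: the group $G^+=\langle G,T_{a_0}\rangle$ equals $\Mod(S_g)$.}
Let $Y_0$ be the set of all translates of the $d_i$. The curves $a_0,b_1,a_1,b_2$ form a chain, so $G$ contains
\[
[T_{b_1}^{-1}T_{a_0},\,T_{a_1}^{-1}T_{b_2}]=[T_{b_1}^{-1},T_{a_1}^{-1}]=T_{a_1}T_{b_1}^{-1}.
\]
Since $a_1\in C_2$ and $b_1\in C_1$, it follows that $T_xT_y^{-1}\in G$ for all $x,y\in Y_0$. So all curves in $Y_0$ are available for $G^+$. As in \eqref{eq:cancel}, $G^+$ contains $T_eT_{f^3(e)}^{-1}$. This element takes $b_1$ to $T_e(b_1)$, so $e$ is available for $G^+$ by \eqref{eq:peel}.

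The chain $b_{-1},a_{-1},b_0,a_0$ and the curve $e$ are Humphries curves for a subsurface of genus $2$. Attaching $b_1,a_1,b_2,\dots,b_{k-2}$ in turn gives $\Sigma_2$ up to disks. Lemma~\ref{lem:string}(3) now gives $G^+=\Mod(S_g)$.

\emph{Step 3: $G=G^+$.}
Let $Y$ be the union of the $G$-orbits of the curves in $Y_0$. Join $x,y\in Y$ by an edge if they are disjoint and $T_xT_y^{-1}\in G$. The group $G$ acts on this graph, and $Y_0$ spans a connected subgraph. Also $G$ is generated by $f$, which preserves $Y_0$, and by $\phi_0\phi_1^{-1}$, which fixes $a_3$. So the graph is connected.

Let $H\leq G$ be generated by the elements $T_xT_y^{-1}$ over all edges. It is normalized by $G$. By connectivity, it contains $T_z^{\pm1}T_x^{\mp1}$ for all $x,z\in Y$. For an edge $xy$, conjugating $T_xT_y^{-1}$ by $T_z^{\pm1}$ is the same as conjugating it by $T_z^{\pm1}T_x^{\mp1}$. Hence $H$ is normal in $G^+=\Mod(S_g)$, and $H=\Mod(S_g)$ by Lemma~\ref{lem:normal}.
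\end{proof}

\section{Extending to every fixed order}

Fix $k\geq 3$. We first construct an element $\xi$ such that $\xi_0,\dots,\xi_{k-1}$ satisfy a relation that is independent of the genus. We then perturb $\xi$ so that this relation fails in a controlled way.

\subsection*{Wheels}
Place an odd number $n\geq 3$ of points $p_j$, $j\in\Z/n$, evenly on a circle inside a disk. A \emph{wheel} is the double cover of the disk branched at these points. It has genus $(n-1)/2$ and one boundary component. Let $s_j$ be the curve over the segment $p_{j-1}p_j$. Let the \emph{spoke} $\omega_j$ be the arc over the radial segment from $p_j$ to the boundary. It crosses $s_j$ and $s_{j+1}$ once each and misses the other $s_i$.

If the points are numbered in the appropriate direction, the \emph{rotation} $W=T_{s_1}\cdots T_{s_{n-1}}$ lifts the braid that turns the circle by one step. Thus $W(s_j)=s_{j+1}$ for all $j$. If a curve $c$ meets the wheel exactly in $\omega_0$, then $W(c)=T_{s_1}(c)$. It follows that for $p\geq 1$,
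\begin{equation}\label{eq:spoke}
W^p(c)=T_{s_p}\cdots T_{s_1}(c),\qquad W^{-p}(c)=T_{s_{1-p}}^{-1}\cdots T_{s_0}^{-1}(c).
\end{equation}

Put $U=X_1X_2^{-1}$, $\zeta=[X_0X_2^{-1},U]$ and $\rho=[\zeta,U\zeta U^{-1}]$. The word $\rho$ is nontrivial.

\begin{lemma}\label{lem:link}
Suppose that $c$ meets each of two disjoint wheels exactly in its spoke $\omega_0$. If $W$ and $W'$ are the rotations, then $\rho(T_c,W,W')=1$.
\end{lemma}

\begin{proof}
Let $u=WW'^{-1}$. Then $\zeta$ evaluates to $T_cT_{u(c)}^{-1}$, so it suffices to show that $c$ is disjoint from $u(c)$ and $u^2(c)$. The curves $T_{s_1}(c)=T_c^{-1}(s_1)$ and $T_{s_0'}(c)=T_c^{-1}(s_0')$ are disjoint. Applying $T_{s_0'}^{-1}$ shows that $u(c)$ and $c$ are disjoint. By \eqref{eq:spoke}, $u^2(c)$ is obtained from $u(c)$ by twisting about $s_2$ and $s'_{-1}$, and these curves miss $c$.
\end{proof}

Shifting the indices of $\rho$ modulo $k$ gives $k$ words in $A_k$. Fix a word $w\neq 1$ that lies in the normal closure of each of them, and let $\ell$ be its length in the letters $X_i$. Note that $w\in[A_k,A_k]$.

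\subsection*{Constructing the element $\xi$}
Fix $m$ with $0\leq m<k$. It is enough to treat $g=hk+m(k-1)$ for all large $h$. As in Section~4, let $O$ have genus $h$ and $M=2m+2$ cone points with monodromies alternately $1$ and $-1$.

Let $R\subset O$ be a subsurface of genus $h$ with one boundary component and no cone points. Join $R$ by a band, called a \emph{leg}, to a small disk about each cone point. The complement of the resulting subsurface is a disk. The preimage of $R$ consists of disjoint copies $R_t=f^t(R_0)$, and we identify $R$ with $R_0$.

We use disjoint curves $c_1,\dots,c_{M-1}$ in $O$ of the following form. The curve $c_i$ runs out along the $i$th leg, around the cone point with monodromy $1$, and back. It crosses $R$ in an arc, does the same at the $(i+1)$st leg with monodromy $-1$, and closes up through a second arc in $R$. We call the lifts of the $c_i$ \emph{links}. Links are pairwise disjoint, and each passes through two consecutive $R_t$.

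Drawing the $c_i$ outside $R$ prescribes the endpoints of $q=2(M-1)$ arcs $\lambda_1,\dots,\lambda_q$ in $R$. We now build $R$ together with these arcs. A surface $R^\circ$ of genus $q$ with one boundary component contains $q$ disjoint arcs with any prescribed endpoints and connected complement, since cutting along a nonseparating arc lowers the genus by at most one. Start with such arcs.
\begin{itemize}
\item Replace a small disk on $\lambda_j$ by a wheel $V_j$ with $4\ell+5$ branch points, so that $\lambda_j$ crosses it along $\omega_0$. Let $W_j$ be its rotation, and call its spoke $\omega_{2\ell+2}$ the $j$th \emph{bridge}.
\item Replace a disk disjoint from all of this by a wheel $V$ with $n$ branch points and rotation $W$.
\end{itemize}
The result is $R$. Varying $n$ gives every large value of $h$.

Let $R'\subset R$ be obtained by deleting a neighborhood of each $\lambda_j\cup V_j$ and restoring a strip along each bridge. The bridge joins the two sides of $\lambda_j$, so $R'$ is homeomorphic to $R^\circ$ with only $V$ inserted. Up to isotopy, $R'$ is therefore the union of $V$ and $2q$ one-handles.

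Put $D=4q+2$. Let $V'\subset V$ be the preimage of a disk that contains $p_0,\dots,p_{4q}$ and reaches the boundary, chosen to meet only $s_0,\dots,s_{D-1}$ among the $s_j$. It has genus $2q$. Slide the feet of the handles into $V'\cap\partial V$. Close up their cores by disjoint arcs in $V'$ with connected complement. This gives disjoint curves $y_1,\dots,y_{2q}$ in $R'$. For each $i$ there is a curve $y_i^*\subset V'$ that meets $y_i$ once and misses the other $y_j$.

Let $\tau$ be the product of the twists about the links that pass through $R_1$ and $R_2$. Define
\[
\eta=T_{y_1}\cdots T_{y_{2q}},\qquad \psi=\eta\,W^DW_1\cdots W_q\in\T(R_0),\qquad \xi=\psi\tau=\tau\psi .
\]

\begin{lemma}\label{lem:law}
We have $w(\xi_0,\dots,\xi_{k-1})=1$.
\end{lemma}

\begin{proof}
The $\psi_t$ commute, and all exponent sums of $w$ are zero. Moving the $\psi_t$ to the right therefore leaves a product of twists about curves $x(c)$, where $c$ is a link and $x$ is a product of at most $\ell$ of the $\psi_t^{\pm1}$. The curves in \eqref{eq:spoke} with $p\leq\ell$ miss the bridges, so they miss all translates of $R'$. Hence $x$ acts on $c$ only through the rotations of the two wheels that $c$ crosses.

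The unions of the links with their two wheels are pairwise disjoint. So the product splits into one factor for each link. For a link $c$ occurring in $\tau_t$, this factor is the value of $w$ when $X_t,X_{t+1},X_{t+2}$ are sent to $T_c$ and the two rotations, and the other letters are sent to $1$. It is trivial by Lemma~\ref{lem:link} and the choice of $w$.
\end{proof}

\subsection*{Perturbing $\xi$}
We design the perturbation on an infinite model of $V$: the double cover of the strip $\mathbb{R}\times[-1,1]$ branched at the integers, with curves $s_j$ over $[j-1,j]$. A \emph{stretch} is the preimage of a rectangle containing an odd number of integers. Let $B$ be the union of the mapping class groups of all stretches. This group is perfect.

Let $\sigma$ be the $D$th power of a lift of the unit translation. As $D$ is even, it does not depend on the lift. Put $\Gamma=B\rtimes\langle\sigma\rangle$. The curves $s_{Dj}$ are disjoint, and any finite set of them has connected complement. By Lemma~\ref{lem:normal}, the normal closure in $\Gamma$ of an element that takes one of these curves to another contains $B$.

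\begin{lemma}\label{lem:perturb}
There are $\chi_1,\dots,\chi_{k-2}\in B$ with the following property. For $t\in\Z/k$, define $\theta_t\colon A_k\to\Gamma$ by
\[
(X_t,X_{t+1},\dots,X_{t+k-1})\longmapsto(\sigma,\chi_1,\dots,\chi_{k-2},1).
\]
Then for each $b\in B$ there is a word $v$ in the normal closure of $w$ in $A_k$ such that $\theta_0(v)=b$ and $\theta_t(v)=1$ for $t\neq 0$.
\end{lemma}

\begin{proof}
Setting $X_{k-1}=1$ turns $w$ into a nontrivial reduced word. Let $X_0$ act on $\Z$ by $j\mapsto j+1$. We can let $X_1,\dots,X_{k-2}$ act by finitely supported permutations so that this word moves $0$. Indeed, follow the point $0$ as the letters are applied, and at each letter other than $X_0^{\pm1}$ send the current point far beyond all points visited so far. No conflict arises because the word is reduced. By change of coordinates, choose $\chi_i\in B$ that make the same finitely many moves on the curves $s_{Dj}$. Then $\theta_0(w)$ takes $s_0$ to another $s_{Dj}$.

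Next we make $\theta_0$ surjective. Take a stretch $P$ of genus at least $D$ that contains the supports of the $\chi_i$ and the curves just used. Put $g_0=\chi_1$, and choose $g_1,\dots,g_\nu\in\Mod(P)$ whose commutators $[g_i,g_j]$ generate $\Mod(P)$. For a large integer $E$, put $n_i=E(2^i-1)$ and replace $\chi_1$ by
\[
\prod_{i=0}^{\nu}\sigma^{n_i}g_i\sigma^{-n_i}.
\]
This does not change the image of $s_0$ under $\theta_0(w)$. The differences $2^i-2^j$ with $i\neq j$ are distinct, so
\[
[\sigma^{-n_i}\chi_1\sigma^{n_i},\,\sigma^{-n_j}\chi_1\sigma^{n_j}]=[g_i,g_j].
\]
Thus the image of $\theta_0$ contains $\Mod(P)$ and $\sigma$, and hence every $T_{s_j}$. By Lemma~\ref{lem:attach} it is all of $\Gamma$. The same then holds for every $\theta_t$.

Now let $t\neq 0$. Since $k\geq 3$, we can choose $t'\notin\{0,t\}$. Then $\theta_t(X_0X_{t'}^{-1})$ lies in $B=\theta_t([A_k,A_k])$. So $\ker\theta_t$ contains a word in which $X_0$ has exponent sum $1$. Its image under $\theta_0$ lies in $B\sigma$, so it takes $s_{Dj}$ to $s_{D(j+1)}$ for large $j$. Hence $\theta_0(\ker\theta_t)\supset B$.

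We now have $k$ normal subgroups of $A_k$ whose images under $\theta_0$ contain $B$, namely these kernels and the normal closure of $w$. Their iterated commutator lies in all of them, and its image contains $B$ because $B$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take a stretch $P$ of genus at least $D$ that contains the supports of the $\chi_i$. For each $b$ in a finite generating set of $\Mod(P)$, choose $v$ as in Lemma~\ref{lem:perturb}. Moving the powers of $\sigma$ to the right writes each $\theta_t(v)$ as a product of conjugates $\sigma^j\chi_i^{\pm1}\sigma^{-j}$. These finitely many calculations take place in a single stretch $P^+$, which does not depend on $n$.

For large $n$, embed $P^+$ in $V\setminus V'$ along consecutive curves $s_j$. There $\psi$ acts as $W^D$, that is, as $\sigma$. Let $\chi$ act by $\chi_i$ on $f^{-i}(P)$ for $1\leq i\leq k-2$, and put
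\[
\phi=\chi\xi .
\]
In $v(\phi_0,\dots,\phi_{k-1})$, move the $\xi_t$ to the right. What remains on $f^t(P^+)$ is $\theta_t(v)$, and $v(\xi_0,\dots,\xi_{k-1})=1$ by Lemma~\ref{lem:law}. So $v(\phi_0,\dots,\phi_{k-1})=b$. Hence $\T(P)\leq G$, and so $\chi\in G$.

By \eqref{eq:cancel}, $G$ contains every $\xi_0\xi_t^{-1}$. If a curve $x\subset R_0$ meets at most one link, then $\xi_{-1}$ or $\xi_{-2}$ fixes it. So such a curve $x$ is available if and only if $\psi(x)$ is. We apply this three times.

First, in $V$ we have $\psi(s_j)=s_{j+D}$ for $0\leq j<n-D$. Since $P$ contains $D$ consecutive curves $s_j$, all the $s_j$ are available. So $\T(V)\leq G$ by Lemma~\ref{lem:attach}.

Second, $\psi$ takes $W^{-D}(y_i^*)$ to $T_{y_i}(y_i^*)$. So the $y_i$ are available by \eqref{eq:peel}, and attaching them to $V$ gives $\T(R')\leq G$. In particular $\eta W^D\in G$.

Third, choose a curve $x\subset R'$ that runs once along the $j$th bridge and along no other bridge. Then $W_j(x)$ is available, and $W_j(x)=T_s(x)$, where $s$ is the curve $s_{2\ell+3}$ of $V_j$. So $s$ is available. Applying $\psi$ repeatedly, and removing the factor $\eta W^D$ each time, shows that all the $W_j^i(s)$ are available. For each $j$, attach to $R'$ the chain $W_j^i(s)$, $0\leq i<4\ell+4$. The inclusion of the resulting subsurface in $R_0$ is an isomorphism on first homology, so it is isotopic to $R_0$. Hence $\T(R_t)\leq G$ for all $t$.

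Now $\psi\in G$, so $G$ contains every $\tau_s\tau_t^{-1}$. Each link meets once some wheel curve that misses all other links. By \eqref{eq:peel}, every link is available.

Finally, let $F_t$ be the union of the disks about the fixed points of $f$ and of $R_0,\dots,R_t$ with their legs. We have $\T(F_0)=\T(R_0)\leq G$. Suppose that $\T(F_{t-1})\leq G$, where $1\leq t<k$, and consider the links through $R_{t-1}$ and $R_t$. Attach the one over $c_1$. Then attach a chain of $2h$ curves in $R_t$, of which the first meets this link once and the others miss it. Up to isotopy, this adds $R_t$ and its first two legs. Attaching the links over $c_2,\dots,c_{M-1}$ adds the other legs one at a time. So $\T(F_t)\leq G$. The complement of $F_{k-1}$ is a union of disks, and therefore $G=\Mod(S_g)$.
\end{proof}

\section{Generating with an arbitrary element of large order}

When $f$ is not ours to choose, the translates of a curve $d_i$ may intersect in a complicated pattern. However, their twists always satisfy one fixed relation.

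\begin{lemma}\label{lem:chords}
There are an integer $n$ and a nontrivial word $w\in[A_n,A_n]$ with the following property. Suppose that the curves $c_0,\dots,c_{n-1}$ each meet a union of disjoint disks in at most one chord, and are pairwise disjoint outside these disks. Then $w(T_{c_0},\dots,T_{c_{n-1}})=1$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, choose $n$ so that among the $c_i$ there are always six that are pairwise disjoint or six whose chords pairwise cross. We claim that, suitably numbered, the twists $T_1,\dots,T_6$ about these six curves satisfy
\begin{equation}\label{eq:six}
[\,T_1T_2^{-1}T_3T_1^{-1},\ T_4T_5^{-1}T_6T_4^{-1}\,]=1 .
\end{equation}
This is clear for disjoint curves. In the other case we may take the chords to be diameters of one disk. A neighborhood of the six curves is then a double cover of a disk, branched at its center and at six other points, and the curves lie over six rays from the center. The twists are lifts of the half-twists about the rays.

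The half-twist about ray $i$ takes ray $j$ to an arc that runs in along ray $j$, passes around the center in a direction independent of $i$ and $j$, and runs out along ray $i$. Number the rays in the opposite direction. Then the images of rays $2$ and $3$ under the first half-twist lie in the sector from ray $1$ to ray $3$. The images of rays $5$ and $6$ under the fourth lie in the sector from ray $4$ to ray $6$. None of them meets the center. So the two entries of \eqref{eq:six} have disjoint supports, proving the claim.

Each ordered choice of six distinct letters turns the left side of \eqref{eq:six} into a nontrivial word in $[A_n,A_n]$. Take $w\neq 1$ in the intersection of the normal closures of these words.
\end{proof}

Free groups are residually finite, so $w$ has a nontrivial value in some symmetric group of degree $\gamma\geq 3$. Let $P$ have genus $\gamma$ and one boundary component, and fix $\gamma$ disjoint curves in $P$ with connected complement. Realize the permutations on these curves by $g_0,\dots,g_{n-1}\in\Mod(P)$. By Lemma~\ref{lem:normal}, the element $w(g_0,\dots,g_{n-1})$ normally generates $\Mod(P)$. Put $g_n=1$, and let $g_{n+1},\dots,g_{M-1}$ generate $\Mod(P)$.

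These choices are made once and for all. Below, \emph{bounded} means bounded independently of $f$ and $g$.

\subsection*{Choosing the curves}
If a power of $f$ and its conjugate by $\phi$ generate $\Mod(S_g)$, then so do $f$ and $\phi f\phi^{-1}$. A large integer has a large prime power divisor. So we may assume that the order $k$ of $f$ is a prime power, as large as we like, and we may change the generator of $\langle f\rangle$. In particular $g\geq 2$, and the subgroups of $\Z/k$ are totally ordered. Let $h$ be the genus of $O$.

\emph{Case A: some cone point has order $k$.} Since $\sum e_i=0$, at least two cone points have order $k$. Set one aside, and list all other cone points as $x_0,\dots,x_r$ with nonincreasing orders. If $r\geq 1$, we can arrange that $e_0+e_1\neq 0$. This is automatic if just two points have order $k$, and among three such points some two have nonzero sum. Choose the generator so that $e_0=1$. Take a disk hub and a string with $r$ arcs and $2h$ closed curves.

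\emph{Case B: no cone point has order $k$.} Then $h\geq 1$. List the cone points as $x_1,\dots,x_r$ with nonincreasing orders. Take a nonseparating annular hub and a string with $r$ arcs and $2h-2$ closed curves. Take also a curve with trivial monodromy that crosses the hub once and misses the string, and let $b$ be a lift of it.

In both cases the string is nonempty, because $g\geq 2$. The complement of $\Sigma_N$, together with the translates of $b$ in Case B, is a union of disks.

Identify the circle over $\partial$ with $\mathbb{R}/k\Z$, on which $f$ acts by adding $1$. Choose the origin so that the endpoints of $\beta=\beta_1$ are $0$ and $\lambda$, where $0<\lambda\leq k/2$ and $\lambda\notin\Z$. The chord of $d_1$ is taken parallel to $[0,\lambda]$. We can arrange that $\lambda>1$, and that in Case B
\begin{equation}\label{eq:lambda}
\text{either}\quad k/10-1\leq\lambda\leq k/3+1\quad\text{or}\quad x_1\text{ has order }2 .
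\end{equation}
If $r=0$, it suffices to give $\delta_1$ monodromy $\lfloor k/4\rfloor$. Suppose that $r\geq 1$. In Case A, if $\lambda<1$ then $\beta\cup[0,\lambda]$ projects to a simple loop with trivial monodromy that encloses either $x_1$ or both $x_0$ and $x_1$, which is impossible. In Case B, let $x_1$ have order $o$. If $o=2$, then $\lambda>k/2-1$. If $o\geq 3$, then since $o$ is a prime power there is an integer $j\in[o/10,o/3]$ prime to $o$. Before fixing the hub, choose the generator so that $e_1=jk/o$.

In Case B, let $d'$ be the curve formed by $\beta$ and the chord parallel to $[\lambda,k]$. If $x_1$ has order $2$, then $\beta$ and $f^{k/2}(\beta)$ are parallel, so $d'$ is isotopic to $f^{k/2}(d_1)$. Let $\mathcal{D}$ be the ordered list
\[
d_1,\ d',\ b,\ d_2,\ \dots,\ d_N ,
\]
where $d'$ and $b$ are omitted in Case A, and $d'$ is omitted if $x_1$ has order $2$.

\subsection*{Embedding $P$}
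We build a copy of $P$ from thin bands around translates of $\beta$ and thin collars, inside the preimage of the hub, of intervals in $\mathbb{R}/k\Z$. Chords are drawn so that they cross the collar of the circle only at their two ends. Let $\ell=\lfloor\lambda\rfloor\geq 1$.
\begin{itemize}
\item If $\ell\leq 2\gamma$, use the bands $f^{i\ell}(\beta)$ for $0\leq i<2\gamma$ and the interval $[0,(2\gamma-1)\ell+\lambda]$. Since $\ell<\lambda<2\ell$, the curves $f^{i\ell}(d_1)$ form a chain, and $P$ is isotopic to its neighborhood.
\item If $\ell>2\gamma$, use the bands $f^i(\beta)$ for $0\leq i\leq 2\gamma$ and the intervals $[0,2\gamma]$ and $[\lambda,\lambda+2\gamma]$. This gives two disks joined by $2\gamma+1$ bands in the same cyclic order at both ends, which is a surface of genus $\gamma$ with one boundary component.
\end{itemize}
Only the second possibility occurs in Case B.

There is a curve $a\subset P$ that meets $d_1$ once, and in Case B also meets $d'$ once. For the first possibility this is clear. For the second, $d_1$ and $d'$ meet $P$ in the same single arc. This arc is nonseparating, since the curve through the first two bands is homologous modulo $2$ to $d_1+f(d_1)$, and $f(d_1)$ meets $d_1$ once.

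The intervals above have bounded length. It follows that $P$ meets only boundedly many translates of $P$, $d_1$, $d'$, $b$ and $d_2$. It meets no translate of any other $d_i$.

\begin{lemma}\label{lem:fill}
If $\T(P)\leq G$ and the curves in $\mathcal{D}$ are available, then $G=\Mod(S_g)$.
\end{lemma}

\begin{proof}
If $\ell>2\gamma$, attach $d_1$ to $P$, and in Case B also attach $d'$. Up to isotopy, we now have the preimage of the hub together with some bands, including $\beta$. Add the missing bands by attaching the curves $f^t(d_1)$ in the order $t=1,\dots,k-1$. This is allowed because $f^t(d_1)$ meets $f^{t-1}(d_1)$ once. We obtain $\Sigma_1$ up to disks. Now apply Lemma~\ref{lem:string}(3). In Case B, finish by attaching the translates of $b$, each of which meets the core of the annulus once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
\emph{Step 1: choosing positions.}
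Suppose that $P$ meets at most $K$ of its translates. There is an integer $u$ with $1\leq u\leq 2^{M+1}K+1$ such that $f^{zu}(P)$ is disjoint from $P$ whenever $0<|z|\leq 2^M$. Indeed, when $k$ is large each $z$ excludes at most $K$ values of $u$. Put $t_i=2^iu$ for $0\leq i<M$, and $L=2^Mu$. These numbers are bounded. The differences $2^j-2^i$ with $i\neq j$ are distinct, so the subsurfaces $f^{t_j-t_i}(P)$ with $i\neq j$ are disjoint from each other and from $P$.

We go through $\mathcal{D}$ in order. We replace each curve by a translate $c$, and then choose a \emph{test curve} $c^*$ that meets $c$ once. The test curve is a translate of $a$ for $d_1$ and $d'$, a translate of $d_1$ for $b$, and a translate of $d_{i-1}$ for $d_i$ with $i\geq 2$. We require that for $|j|\leq L$, the curve $f^j(c)$ is disjoint from $P$, from the earlier curves in $\mathcal{D}$, and from their test curves.

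By Lemma~\ref{lem:string} and the properties of $P$, this requirement excludes only boundedly many translates, apart from two conditions in Case B. The first is that $f^j(d')$ must miss $d_1$. This holds if the interval of $f^j(d')$, of length $k-\lambda$, contains the interval of $d_1$, of length $\lambda$. The second is that $f^j(b)$ must miss $d_1$ and, if it is in the list, $d'$. This holds if it crosses the circle outside their intervals. By \eqref{eq:lambda}, each condition leaves at least $k/10$ choices, less a bounded number. So the choices can be made when $k$ is large.

Define
\[
\chi=\prod_{i=0}^{M-1}f^{-t_i}g_if^{t_i},\qquad \alpha=\prod_{c\in\mathcal{D}}T_c,\qquad \phi=\chi\alpha .
\]

\emph{Step 2: $\T(P)\leq G$.}
We have
\[
\phi_{t_j}=g_j\cdot\prod_{i\neq j}f^{t_j-t_i}g_if^{t_i-t_j}\cdot\prod_{c\in\mathcal{D}}T_{f^{t_j}(c)} .
\]
Sort the factors of all the $\phi_{t_j}$ into families: one for $P$, one for each $f^{t_j-t_i}(P)$ with $i\neq j$, and one for each $c\in\mathcal{D}$. By Step 1, different families commute. So $w(\phi_{t_0},\dots,\phi_{t_{n-1}})$ can be evaluated one family at a time.

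The family of $f^{t_j-t_i}(P)$ has a single member, so it contributes nothing. The family of a curve $c$ contributes nothing by Lemma~\ref{lem:chords}. For $d_1$ and $d'$ in Case B, we use here that their intervals have length at most $9k/10+1$ and that $t_j\leq L$, so that the chords of one family lie in a disk inside the annulus. Hence
\[
w(\phi_{t_0},\dots,\phi_{t_{n-1}})=w(g_0,\dots,g_{n-1})\in G\cap\T(P).
\]
The element $\phi_{t_j}\phi_{t_n}^{-1}\in G$ acts on $\T(P)$ by conjugation as $g_j$ does. So $G\cap\T(P)$ is normal in $\T(P)$. It contains a normal generator, and therefore $\T(P)\leq G$. In particular $\chi\in G$.

\emph{Step 3: the curves in $\mathcal{D}$ are available.}
Let $c\in\mathcal{D}$, and assume that the earlier curves are available. Then so is $c^*$. Let $\alpha'$ be the product of the twists about $c$ and the later curves. By \eqref{eq:cancel}, $G$ contains $\alpha'(\alpha'_t)^{-1}$ for all $t$.

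Some $\alpha'_t$ fixes $c^*$. Indeed, only boundedly many values of $t$ fail, except that when $c=b$ up to $k/2+1$ further values may fail. By Step 1 we have $\alpha'(c^*)=T_c(c^*)$. So $T_c(c^*)$ is available, and $c$ is available by \eqref{eq:peel}.

Lemma~\ref{lem:fill} now gives $G=\Mod(S_g)$.
\end{proof}

\section{Further questions}

We have not decided the finitely many pairs $(g,k)$ that our theorems leave out. In particular, for $k=3,4,5$ in small genus we do not improve on \cite{Monden,Lanier}. Some restriction on the genus is needed: the abelianization of $\Mod(S_2)$ is $\Z/10$, so that group is not generated by elements of order $3$.

\begin{question}
Does Theorem~\ref{thm:main} hold with $g_0=3$?
\end{question}

Theorem~\ref{thm:large} does not extend to all elements of order at least $3$. Two complex matrices that satisfy quadratic equations have a common invariant subspace of dimension one or two. So for $g\geq 2$, two conjugates of $f$ cannot generate $\Mod(S_g)$ if the action of $f$ on homology satisfies a quadratic equation. This happens when $f$ has order $3$ and its quotient is a sphere, and when $f^2$ is a hyperelliptic involution.

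\begin{question}
In large genus, are these the only periodic elements of order at least $3$ that fail to generate $\Mod(S_g)$ together with some conjugate?
\end{question}

\end{document}
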